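\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\usepackage[margin=1.2in]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\boldP}{(P_k)_{k\in\cK}}
\newcommand{\boldE}{(E_k)_{k\in\cK}}
\newcommand{\boldPstar}{(P^*_k)_{k\in\cK}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An asymptotically optimal improvement of the\\ e-weighted Benjamini--Hochberg procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

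\begin{document}
\maketitle

\begin{abstract}
The e-weighted Benjamini--Hochberg (ep-BH) procedure has false discovery rate at most $\pi_0\alpha$ when the p-values are positively dependent and the e-values are independent of them. We determine how much power can be recovered from the unknown null proportion $\pi_0$ under these same assumptions. We construct a procedure that keeps every discovery of ep-BH and controls the false discovery rate at $\alpha$ in finite samples. For $\alpha<1/2$ it is asymptotically uniformly most powerful: if the weighted p-values have a concave limiting distribution function with null proportion at least $1/2$, then no valid monotone procedure based on them rejects a larger limiting fraction of hypotheses, even one tuned to that distribution. If concavity is dropped, or if $1/2$ is lowered, then no uniformly most powerful procedure exists. The optimality results are also new for unweighted p-values, where we show that the recent closed BH procedure falls short of the optimum.
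\end{abstract}

\section{Introduction}

E-values can serve as weights for p-values without being normalized. \citet{IWR24} proved that the procedure of \citet{BH95}, applied to the quotients $P_k/E_k$, has false discovery rate at most $\pi_0\alpha$. Here $\pi_0$ is the proportion of true nulls, the p-values may be positive regression dependent, and the e-values may depend on each other arbitrarily, provided that they are independent of the p-values. The factor $\pi_0$ is a part of the error budget that this ep-BH procedure leaves unused.

For independent p-values, much is known about how to spend it; see \citet{STS04}, \citet{FDR09} and, for procedures with e-value weights, \citet{IWR24,IWR26}. Under positive dependence, standard estimates of $\pi_0$ can fail \citep{HJ15}, and improving on BH is difficult even without weights. The improvement of \citet{SG17} vanishes as the number of hypotheses grows. Larger improvements were obtained only recently, through the e-closure principle of \citet{Xu25}: these are the closed BH procedure of \citet{Goeman26} and the anchored BH procedures of \citet{Ramdas26}. They belong to large families whose members trade off against one another. To our knowledge, it was not known how large an improvement is possible, or whether there is a best one.

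In this paper, we answer both questions to first order in the number of hypotheses. Our first contribution is a procedure, ep-Bent, which always rejects a superset of the discoveries of ep-BH and controls the false discovery rate under the same assumptions (Theorem~\ref{th:fdr}). It follows the design of \citet{Goeman26}, with new critical values. Our second contribution is an explicit upper bound $\rho(G)$ on the fraction of hypotheses that a valid procedure can reject when the weighted p-values have distribution function $G$ (Theorem~\ref{th:upper}). Without knowing $G$, ep-Bent attains this bound for every concave $G$ with null proportion at least $1/2$ (Theorem~\ref{th:attain}). Neither ep-BH nor closed BH does so (Proposition~\ref{prop:compare}).

One would most like to have a single procedure that is optimal for all $G$. Our third contribution is to show that there is none: concavity cannot be dropped, and the constant $1/2$ is sharp (Theorem~\ref{th:impossible}).

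The key insight is geometric. Each candidate number of non-nulls imposes one constraint on a valid procedure, and each constraint is a line that $G$ must reach. A concave function that reaches all of these lines lies above their lower envelope. It therefore suffices to check each line at its point of tangency with the envelope. These points move in the direction that positive dependence requires exactly when at most half of the hypotheses are non-null.

\section{Multiple testing background}

\subsection{Terminology and notation}

We test hypotheses $H_k$, $k\in\cK=\{1,\dots,K\}$, at a level $\alpha\in(0,1)$. The true nulls are indexed by $\cN$, and we write $K_0=|\cN|$ and $\pi_0=K_0/K$. Each hypothesis comes with $P_k\in[0,1]$ and $E_k\in[0,\infty]$. For $k\in\cN$ these are a p-value and an e-value, that is, $\p(P_k\le t)\le t$ for all $t\ge0$ and $\E(E_k)\le1$. A procedure $\cD$ makes $R_\cD$ discoveries, of which $F_\cD$ are false, and $\mathrm{FDR}_\cD=\E(F_\cD/R_\cD)$. We take $0/0=0$, and use ``increasing'' and ``decreasing'' in the weak sense.

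\begin{definition}[Positive regression dependence on a subset]\label{def:prds}
The vector $\boldP$ is positive regression dependent on a subset if $t\mapsto\p\{(P_\ell)_{\ell\in\cK}\in A\mid P_k\le t\}$ is increasing, wherever it is defined, for every $k\in\cN$ and every increasing Borel set $A$.
\end{definition}

\begin{assumption}\label{as:main}
$\boldP$ is positive regression dependent on a subset and is independent of $\boldE$.
\end{assumption}

The next inequality is due to \citet{BR08}. We include the short proof of the form that we need.

\begin{lemma}\label{lem:super}
Let $\boldP$ satisfy Definition~\ref{def:prds}, and let $T\ge0$ be a decreasing Borel function of $\boldP$ with finitely many values. Then $\E\{\id(P_k\le eT,\,T>0)/T\}\le e$ for all $k\in\cN$ and $e\in[0,\infty)$.
\end{lemma}

\begin{proof}
Let $t_1<\dots<t_n$ be the positive values of $T$ for which $\p(P_k\le et_i)>0$. Put $A_i=\{T\ge t_i\}$ and $A_{n+1}=\varnothing$. As $\p(P_k\le et_i)\le et_i$, the expectation is at most
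\[
e\sum_{i=1}^n\{\p(A_i\mid P_k\le et_i)-\p(A_{i+1}\mid P_k\le et_i)\}.
\]
For $i<n$, Definition~\ref{def:prds} gives $\p(A_{i+1}\mid P_k\le et_i)\ge\p(A_{i+1}\mid P_k\le et_{i+1})$. Hence the sum is at most $1$.
\end{proof}

\subsection{P-value procedures and their e-weighted versions}

Write $P_{(1)}\le\dots\le P_{(K)}$ for the ordered p-values, and let $P_{(0)}=0$. The p-BH procedure rejects the hypotheses with the $\max\{j:P_{(j)}\le\alpha j/K\}$ smallest p-values. Given any p-value procedure p-$\cD$, \citet{IWR24} define ep-$\cD$ as p-$\cD$ applied to the weighted p-values
\[
P_k^*:=(P_k/E_k)\wedge1,\qquad k\in\cK.
\]
Their Theorem 4 states that $\mathrm{FDR}_{\text{ep-BH}}\le\pi_0\alpha$ under Assumption~\ref{as:main}. We will compare against the following classes of procedures.

\begin{definition}[Valid and monotone procedures]
A p-value procedure is \emph{valid} if its false discovery rate is at most $\alpha$ for every $\cN$ and every p-value vector satisfying Definition~\ref{def:prds}. It is \emph{monotone} if its number of discoveries is a symmetric, decreasing function of the p-values.
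\end{definition}

If ep-$\cD$ controls the false discovery rate under Assumption~\ref{as:main}, then p-$\cD$ is valid, as one sees by taking all $E_k=1$. Both p-BH and closed BH are valid and monotone.

\section{Improving ep-BH with bent critical values}

\subsection{The ep-Bent procedure}

For each candidate number $y\in\{0,\dots,K-1\}$ of non-nulls, write $s=K-y$. An oracle that knew $y$ would use the critical values $\alpha j/s$. For $y\le K/2$, our critical values follow this line up to $j=y$, and then run straight to the last critical value of p-BH, which is $\alpha$ at $j=K$. For $y>K/2$ that second segment would slope downward, so we truncate the oracle line instead.

A \emph{cap} is a continuous increasing function $\tau:[1/2,1)\to(0,1)$ with $\alpha\le\tau(x)\le\alpha x/(1-x)$. Unless stated otherwise, we use
\[
\tau_0(x):=\frac{\alpha x}{\alpha x+(1-\alpha)(1-x)}.
\]
For real $j\in[0,K]$, define the critical values
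\begin{equation}\label{eq:c}
c_y(j):=\begin{cases}\dfrac{\alpha}{s}\left\{j-\dfrac{y(j-y)_+}{s}\right\},&y\le K/2,\\[2ex]
\min\{\alpha j/s,\ \tau(y/K)\},&y>K/2.\end{cases}
\end{equation}
Each $c_y$ is concave and increasing, with $c_y(0)=0$ and $\alpha\le c_y(K)<1$. Consequently,
\begin{equation}\label{eq:sandwich}
\alpha j/K\le c_y(j)\le\alpha j/s.
\end{equation}
Following \citet{Goeman26}, we attach a \emph{horizon} to each critical value. Let $h_y(j):=j$ for $j\le y$, and
\begin{equation}\label{eq:h}
h_y(j):=\sup\left\{n>0:\ 1-\frac yn\le\frac{\alpha(j-y)}{s\,c_y(j)}\right\}\in(0,\infty]\qquad\text{for }j>y.
\end{equation}
For example, $h_y(j)=j+(j-y)^2/(K-j)$ when $0<y\le K/2$ and $y<j<K$. By \eqref{eq:sandwich}, $h_y(j)\ge j$. By concavity $j/c_y(j)$ is increasing, and hence so is $(j-y)/c_y(j)$ for $j>y$. Thus $h_y$ is increasing.

\begin{definition}[p-Bent and ep-Bent procedures]
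Let $J_y(n):=\max\{j\in\{0,\dots,n\}:P_{(j)}\le c_y(j)\}$ and
\[
n^*:=\max\big\{n\in\{0,\dots,K\}:\ h_y(J_y(n))\ge n\ \text{ for all }y=0,\dots,K-1\big\}.
\]
The p-Bent procedure rejects the hypotheses with the $n^*$ smallest p-values, with ties broken by index. The ep-Bent procedure is p-Bent applied to $\boldPstar$.
\end{definition}

The procedure can be computed in $O(K^2)$ operations.

\subsection{Finite-sample guarantee}

\begin{theorem}\label{th:fdr}
For any cap, ep-Bent rejects every hypothesis that ep-BH rejects. If Assumption~\ref{as:main} holds and $K_0\ge1$, then
\[
\mathrm{FDR}_{\textnormal{ep-Bent}}\le\frac{\alpha}{K_0}\sum_{k\in\cN}\E(E_k)\le\alpha.
\]
Moreover, p-Bent is valid and monotone.
\end{theorem}

\begin{proof}
We compute $J_y$ and $n^*$ from $\boldPstar$. If ep-BH makes $b$ discoveries, then $P^*_{(b)}\le\alpha b/K\le c_y(b)$ for all $y$. So $J_y(b)=b$ and $h_y(b)\ge b$, which gives $n^*\ge b$.

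Lowering an input increases every $J_y(n)$, and so increases $n^*$. Hence p-Bent is monotone. Now fix $y=K-K_0$, so that $s=K_0$, and put $j=J_y(n^*)$ and $T=c_y(j)$. Since $J_y(n)$ also increases with $n$, the threshold $T$ is a decreasing function of $\boldPstar$. It takes finitely many values, all in $[0,1)$.

Suppose $n^*\ge1$, so that $j\ge1$ and $T>0$. Let $F$ be the number of false discoveries, and let $W$ be the number of nulls among the $j$ smallest weighted p-values. We claim that
\begin{equation}\label{eq:count}
F/n^*\le\alpha W/(sT).
\end{equation}
If $j=n^*$, then $F=W$, and \eqref{eq:count} follows from $T\le\alpha n^*/s$. If $j<n^*$, then $h_y(j)\ge n^*>j$ forces $j>y$. In this case $W\ge j-y>0$ and $F\le W+n^*-j$, so by \eqref{eq:h},
\[
\frac F{n^*}\le\frac W{n^*}\left(1+\frac{n^*-j}{j-y}\right)=\frac W{j-y}\left(1-\frac y{n^*}\right)\le\frac{\alpha W}{sT}.
\]
Each of the $W$ nulls has $P_k^*\le T<1$, and hence $P_k\le E_kT$; here $E_k<\infty$ almost surely. Therefore, for every value of $n^*$,
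\[
\frac F{n^*}\le\frac{\alpha}{K_0}\sum_{k\in\cN}\frac{\id(P_k\le E_kT,\,T>0)}{T}.
\]
Given $\boldE$, the p-values still satisfy Definition~\ref{def:prds}, and $T$ is a decreasing function of them. By Lemma~\ref{lem:super}, the conditional expectation of the $k$-th summand is at most $E_k$. Taking expectations proves the bound. Validity of p-Bent is the case $E_k\equiv1$.
\end{proof}

\begin{remark}
The use of one threshold for each value of $s$, and the counting argument \eqref{eq:count}, come from \citet{Goeman26}. Conditioning on the e-values comes from \citet{IWR24}. What is new in this section is the choice \eqref{eq:c}, whose purpose will become clear next. The proof also shows that the null e-values need only have mean at most $1$ on average.
\end{remark}

\section{Asymptotic optimality}

\subsection{An upper bound for all valid procedures}

From now on $\alpha<1/2$, and a procedure is understood to be defined for every $K$. Let $G_K$ be the empirical distribution function of $\boldPstar$.

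\begin{assumption}\label{as:limit}
As $K\to\infty$, $G_K$ converges to the distribution function $G$ of a law on $[0,1]$ at all continuity points of $G$. Moreover, $\sup_{0<t\le1}G(t)/t>1/\alpha$.
\end{assumption}

We regard this as a condition on a fixed sequence of inputs. The convergence holds almost surely when the pairs $(P_k,E_k)$ are iid. The second condition is the usual one for BH to reject a non-vanishing fraction of the hypotheses \citep{Chi07}.

Call $(x,m)$ a \emph{majorant} of $G$ if $0\le x<1$ and $G(t)\le x+mt$ on $[0,1]$. Every majorant has $m\ge1-x$. Define
\begin{equation}\label{eq:rho}
\rho(G):=1\wedge\inf\left\{\frac{x(1-x)}{1-x-\alpha m}:\ (x,m)\text{ is a majorant of }G,\ \alpha m<1-x\right\},
\end{equation}
and write $\rho$ when $G$ is clear. Under Assumption~\ref{as:limit} we have $\rho>0$, and if $\rho<1$, the infimum is attained at a majorant with $0<x<\rho$ (Supplement~\ref{sec:prelim}).

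\begin{theorem}\label{th:upper}
Suppose that Assumption~\ref{as:limit} holds and that p-$\cD$ is valid.
\begin{enumerate}
\item[(i)] If p-$\cD$ is monotone, then $\limsup_{K}R_{\textnormal{ep-}\cD}/K\le\rho$.
\item[(ii)] Let p-$\cD$ be arbitrary, and let the $P_k^*$ be iid from $G$. If $\p\{R_{\textnormal{ep-}\cD}\ge(\rho-\varepsilon)K\}\to1$ for every $\varepsilon>0$, then $R_{\textnormal{ep-}\cD}/K\to\rho$ in probability. In particular, there is no $r>\rho$ with $\p(R_{\textnormal{ep-}\cD}\ge rK)\to1$.
\end{enumerate}
\end{theorem}

The proof is in Supplement~\ref{sec:proof-upper}. Its idea is that data with distribution $G$ can arise, with probability $(1-x)/m$, from a positively dependent model in which only a fraction $x$ of the hypotheses is non-null. Rejecting a fraction $r$ then incurs a false discovery proportion of at least $1-x/r$.

\subsection{The ep-Bent procedure attains the bound}

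Let $\cG(\pi)$ be the set of distribution functions on $[0,1]$ of the form $G(t)=\pi t+(1-\pi)F(t)$, with $F$ a distribution function. These are the two-group models with null proportion at least $\pi$. Let $\bar G$ be the least concave majorant of $G$ on $[0,1]$.

\begin{theorem}\label{th:attain}
Suppose that Assumption~\ref{as:limit} holds, together with any one of the following conditions:
\begin{enumerate}
\item[(a)] $G$ is concave on $[0,1]$ and $G\in\cG(1/2)$;
\item[(b)] $\rho\le1/2$, and $G=\bar G$ on $(0,\alpha\rho/(1-\rho)]$;
\item[(c)] $G(t)=x_0+(1-x_0)t$ for some $x_0\in(0,1)$.
\end{enumerate}
Then $R_{\textnormal{ep-Bent}}/K\to\rho$. Consequently, $R_{\textnormal{ep-}\cD}\le R_{\textnormal{ep-Bent}}+o(K)$ for every valid monotone procedure p-$\cD$.
\end{theorem}

The proof is in Supplement~\ref{sec:proof-attain}. If the competitor also rejects the smallest weighted p-values, with the same rule for ties, then all but $o(K)$ of its discoveries are made by ep-Bent. So it cannot make more true discoveries to first order either.

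Condition (b) is designed for non-constant weights, which typically give $G$ an atom at $1$. Suppose that the pairs $(P_k,E_k)$ are iid and that $P_k$ has a concave distribution function given $E_k$. Then $G$ is concave on $[0,1)$. The second part of (b) then holds as soon as the tangent to $G$ at $\alpha\rho/(1-\rho)$ does not pass below $(1,1)$, for instance if its slope is at least $1$.

Condition (c) is the limit of very strong signals, with any null proportion $1-x_0$. Here $\rho=1\wedge\{x_0/(1-\alpha)\}$, which is the limit for the oracle BH procedure at level $\alpha/(1-x_0)$. In this case ep-Bent recovers the whole factor $\pi_0$.

\subsection{Comparison with ep-BH and closed BH}

\begin{proposition}\label{prop:compare}
Suppose that Assumption~\ref{as:limit} holds and $\rho<1$, and let $(x,m)$ attain the infimum in \eqref{eq:rho}.
\begin{enumerate}
\item[(i)] $\limsup_K R_{\textnormal{ep-BH}}/K\le x/(1-\alpha m)<\rho$.
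\item[(ii)] Apply closed BH, or any other BH-like method of \citet{Goeman26}, to $\boldPstar$. Every limit point $r$ of its fraction of discoveries satisfies $r\le x+\alpha mr/(1-r/2)$. If $x>\rho/2$, then $r<\rho$.
\end{enumerate}
\end{proposition}

The proof is in Supplement~\ref{sec:proof-compare}. The inequality $x>\rho/2$ holds, for example, in case (c) of Theorem~\ref{th:attain} whenever $\rho<1$.

As a stylized example, let $\alpha=0.1$ and $E_k\equiv1$. Take null proportion $1/2$ and $F(t)=(0.6+3t)\wedge1$, so that $G(t)=\min(0.3+2t,\,0.5+0.5t)$. Every majorant has $x\ge0.3$. For $x\in[0.3,0.5]$ the smallest admissible slope is $m=4.25-7.5x$, and the ratio in \eqref{eq:rho} becomes $x(1-x)/(0.575-0.25x)$, which is increasing. For $x>0.5$ the ratio exceeds $0.5$. Thus $\rho=0.42$, attained at $(x,m)=(0.3,2)$. Table~\ref{tab} gives the resulting limits. The gain of ep-Bent over ep-BH is at least $1.8$ times that of closed BH.

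\begin{table}[t]
\centering
\begin{tabular}{lrr}
\toprule
 & Fraction rejected & Power\\
\midrule
ep-BH & $0.375$ & $0.7125$\\
Closed BH & $\le0.400$ & $\le0.7500$\\
ep-Bent & $0.420$ & $0.7800$\\
Any valid monotone procedure & $\le0.420$ & \\
\bottomrule
\end{tabular}
\caption{Limits as $K\to\infty$ in the stylized example. Power is the fraction of non-nulls that are rejected. All entries are obtained by exact calculation.}
\label{tab}
\end{table}

\begin{remark}
Our optimality statements are asymptotic, and they concern procedures that use the data through $\boldPstar$. When $E_k\equiv1$, this includes all p-value procedures. We do not claim that p-Bent is admissible for finite $K$, or that it contains the discoveries of closed BH or anchored BH for every input.
\end{remark}

\section{The limits of uniform optimality}

We now ask whether the conditions on $G$ in Theorem~\ref{th:attain}(a) can be removed. The bound $\rho(G)$ itself is sharp for every concave $G$, whatever the null proportion, if the procedure may be tuned to $G$.

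\begin{proposition}\label{prop:tuned}
Suppose that Assumption~\ref{as:limit} holds and that $G$ is concave on $[0,1]$. For every $r<\rho$, there is a cap, depending only on $r$ and $\alpha$, for which $\liminf_K R_{\textnormal{ep-Bent}}/K\ge r$.
\end{proposition}

However, beyond the range of Theorem~\ref{th:attain}(a), tuning to one distribution must cost power at another. Write $\p_G$ for the law of iid p-values from $G$. Say that p-$\cD$ \emph{achieves} $r$ at $G$ if $\p_G(R_{\text{p-}\cD}\ge rK)\to1$. Call a valid procedure \emph{uniformly most powerful} on a class of distributions if, at each $G$ in the class, it achieves every $r$ that is smaller than a value achieved at $G$ by some valid procedure. We restrict attention to $G$ with $\sup_tG(t)/t>1/\alpha$. By Theorems~\ref{th:upper} and~\ref{th:attain}, p-Bent is uniformly most powerful on the concave members of $\cG(1/2)$.

\begin{theorem}\label{th:impossible}
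No valid procedure is uniformly most powerful on either of the following classes:
\begin{enumerate}
\item[(i)] the concave members of $\cG(\pi)$, for any given $\pi\in(0,1/2)$;
\item[(ii)] all of $\cG(\pi)$, for any given $\pi\in(0,1)$.
\end{enumerate}
\end{theorem}

Both results are proved in Supplement~\ref{sec:proof-limits}. In each part of the theorem, two distributions suffice to give the contradiction.

\section*{Supplementary material}

The supplement below contains the proofs of Theorems~\ref{th:upper}, \ref{th:attain} and~\ref{th:impossible}, and of Propositions~\ref{prop:compare} and~\ref{prop:tuned}.

\clearpage
\renewcommand{\thesection}{S\arabic{section}}
\setcounter{section}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section{Omitted proofs}

\subsection{Preliminaries}\label{sec:prelim}

For $r>0$ and $0\le x\le r$ with $x<1$, define
\[
m_r(x):=\frac{(1-x)(r-x)}{\alpha r},\qquad
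\ell_{r,x}(t):=x+m_r(x)\,t,\qquad
\theta_r(x):=\frac{\alpha r}{1+r-2x}.
\]
For $x>0$, the slope $m_r(x)$ is strictly increasing in $r$, while $m_r(0)=1/\alpha$. Rearranging \eqref{eq:rho} shows that, for $r\in(0,1]$,
\begin{equation}\label{eq:char}
\rho(G)\ge r\iff\text{every majorant $(x,m)$ of $G$ with $x<r$ has }m\ge m_r(x).
\end{equation}
Direct expansion gives
\begin{equation}\label{eq:diff}
\ell_{r,z}(t)-\ell_{r,x}(t)=(z-x)\left\{1-\frac{t(1+r-x-z)}{\alpha r}\right\}.
\end{equation}
At $t=\theta_r(x)$ the right-hand side equals $(z-x)^2/(1+r-2x)$. Hence, for $r<1$ and $x,z\in[0,r]$,
\begin{equation}\label{eq:tangent}
\ell_{r,z}(\theta_r(x))\ge\ell_{r,x}(\theta_r(x)).
\end{equation}
In words, $\ell_{r,x}$ touches the lower envelope of the lines $\ell_{r,z}$ at $\theta_r(x)$.

Next, suppose that $\sup_tG(t)/t>1/\alpha$ and $\rho<1$. Take a minimizing sequence in \eqref{eq:rho}. Its slopes lie in $[0,1/\alpha]$, and its intercepts are bounded by the corresponding ratios. So a subsequence converges to a majorant $(x,m)$ with $x\le\rho$ and $\alpha m\le1-x$. If $x=0$, then $G(t)\le t/\alpha$ for all $t$, which is excluded. Thus $x>0$, and since the ratios are bounded, $\alpha m<1-x$. The infimum is therefore attained at $(x,m)$, and
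\begin{equation}\label{eq:min}
0<x<\rho,\qquad 1-x/\rho=\alpha m/(1-x).
\end{equation}

\subsection{Proof of Theorem~\ref{th:upper}}\label{sec:proof-upper}

For $x\in(0,1)$, put $\psi_x(r):=1-x/\max(r,x)$. This function is continuous, vanishes on $[0,x]$, and is strictly increasing on $[x,1]$. We state the next lemma for two distributions, because it is also used for Theorem~\ref{th:impossible}.

\begin{lemma}\label{lem:mix}
Let $G_1\ge G_2$ be distribution functions on $[0,1]$, let $x\in(0,1)$, and put $L_i=(G_i-x)_+/(1-x)$. Suppose that $L_2/L_1$ is increasing on $\{L_1>0\}$. Let $q_1>0$ and $q_2\ge0$ satisfy $q_1L_1(t)+q_2L_2(t)\le t$ on $[0,1]$. Then every valid procedure, with $R$ discoveries, satisfies
\[
\limsup_{K\to\infty}\ \sum_{i=1}^2q_i\,\E_{G_i}\{\psi_x(R/K)\}\le\alpha.
\]
\end{lemma}

\begin{proof}
Taking $t=1$ gives $q_1+q_2\le1$. Let $U_1,\dots,U_K$ be iid uniform, and let $X^i=(G_i^{-1}(U_k))_{k\in\cK}$, where $G_i^{-1}$ is the quantile function. Then $X^i$ is an iid sample from $G_i$, and $X^1\le X^2$. Let $X^3=(1,\dots,1)$. Independently, let $B$ equal $1,2,3$ with probabilities $q_1,q_2,1-q_1-q_2$, and set $P=X^B$.

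Condition on $Y=\{k:U_k\le x\}$ and declare $\cN=\cK\setminus Y$. The coordinates of each $X^i$ remain independent. For $k\in\cN$ and $i\le2$, the distribution function of $X^i_k$ is $L_i$. Hence $\p(P_k\le t)=q_1L_1(t)+q_2L_2(t)\le t$ for $t<1$, and $P_k$ is a p-value.

We check Definition~\ref{def:prds}. Fix $k\in\cN$ and an increasing set $A$. Where $L_i(t)>0$, let $f_i(t)=\p(X^i\in A\mid X^i_k\le t)$. By independence, $f_i$ is increasing. If $L_2(t)>0$, then $L_1(u)/L_1(t)\ge L_2(u)/L_2(t)$ for all $u\le t$. So the conditional law of $X_k^1$ is stochastically smaller than that of $X^2_k$. The same ordering holds for the other coordinates, and thus $f_1(t)\le f_2(t)$. Now
\[
g(t):=\p(P\in A\mid P_k\le t,\,B\ne3)=w(t)f_1(t)+\{1-w(t)\}f_2(t),\qquad w=\frac{q_1L_1}{q_1L_1+q_2L_2},
\]
where the second term is absent if $L_2(t)=0$. Since $w$ is decreasing, $g$ is increasing. For $t<1$, we have $g(t)=\p(P\in A\mid P_k\le t)$. For $t=1$, the latter probability is a mixture of $g(1)$ and $\id(X^3\in A)$, and $\id(X^3\in A)\ge g(1)$. This verifies Definition~\ref{def:prds}.

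Among $R$ discoveries, at least $(R-|Y|)_+$ are false. Applying validity given $Y$ and then averaging over $Y$, we get
\[
\sum_{i=1}^2q_i\,\E\left[\frac{\{R(X^i)-|Y|\}_+}{R(X^i)}\right]\le\alpha.
\]
When $Y\ne\varnothing$, the ratio equals $\psi_{|Y|/K}\{R(X^i)/K\}$, which differs from $\psi_x\{R(X^i)/K\}$ by at most $\big||Y|/K-x\big|/x$. Since $|Y|/K\to x$ in probability, the lemma follows.
\end{proof}

Let $(x,m)$ be a majorant of $G$ with $x>0$. Taking $G_1=G_2=G$, $q_1=(1-x)/m$ and $q_2=0$ gives
\begin{equation}\label{eq:single}
\limsup_{K\to\infty}\E_G\{\psi_x(R/K)\}\le\alpha m/(1-x).
\end{equation}
The theorem is trivial if $\rho=1$. So let $\rho<1$, and let $(x,m)$ be as in \eqref{eq:min}. The right-hand side of \eqref{eq:single} is then $\psi_x(\rho)$.

\emph{Part (ii).} By hypothesis, the negative part of $\psi_x(R/K)-\psi_x(\rho)$ tends to $0$ in mean. By \eqref{eq:single}, so does its positive part. As $\psi_x$ is strictly increasing on $[x,1]$ and $x<\rho$, we conclude that $R/K\to\rho$ in probability.

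\emph{Part (i).} Suppose that $R_{\text{ep-}\cD}\ge rK$ along a subsequence. Fix $\delta>0$ small enough that $x':=x+(m+2)\delta<1$. By weak convergence, for large $K$ and all $t\ge0$,
\[
G_K(t)\le G(t+\delta)+\delta\le x'-\delta+mt.
\]
Let $G'(t)=(x'+mt)\wedge1$, and let $G_K'$ be the empirical distribution function of an iid sample from $G'$. Almost surely $G'_K(t)=1$ wherever $G'(t)=1$. By the Glivenko--Cantelli theorem, $G'_K\ge G'-\delta$ everywhere with probability tending to $1$. On this event $G'_K\ge G_K$, so each order statistic of the new sample is at most the corresponding $P^*_{(j)}$. By monotonicity, $\p_{G'}(R\ge rK)\to1$ along the subsequence. Applying \eqref{eq:single} to $G'$ and its majorant $(x',m)$ gives $\psi_{x'}(r)\le\alpha m/(1-x')$. Letting $\delta\downarrow0$, we get $\psi_x(r)\le\psi_x(\rho)$, and hence $r\le\rho$. \qed

\subsection{Proof of Theorem~\ref{th:attain}}\label{sec:proof-attain}

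The first lemma gives a sufficient condition for ep-Bent to reject a given fraction of the hypotheses. For a cap $\tau$, define $\vartheta_r(x):=\theta_r(x)$ for $x\le1/2$, and $\vartheta_r(x):=\tau(x)$ for $x>1/2$. The two formulas agree at $x=1/2$, where both equal $\alpha$.

\begin{lemma}\label{lem:suff}
Suppose that Assumption~\ref{as:limit} holds, and let $r\in(0,1)$. Suppose that, for every $x\in[0,r]$, $G$ is continuous at $\vartheta_r(x)$ and
\begin{equation}\label{eq:suff}
G(\vartheta_r(x))>\ell_{r,x}(\vartheta_r(x)).
\end{equation}
Then $R_{\textnormal{ep-Bent}}\ge\lfloor rK\rfloor$ for all large $K$.
\end{lemma}

\begin{proof}
Let $n=\lfloor rK\rfloor$. For $y=0,\dots,n$ and $s=K-y$, put
\[
t_y=\vartheta_{n/K}(y/K),\qquad \kappa_y=y+\frac{s(n-y)t_y}{\alpha n}.
\]
Thus $t_y=\alpha n/(s+n-y)$ if $y\le K/2$, and $t_y=\tau(y/K)\le\alpha y/s$ otherwise.

For large $K$ we have $KG_K(t_y)\ge\kappa_y$ for all $y\le n$. Otherwise, there would be a subsequence of violations along which $y/K\to x\in[0,r]$. Along it, $G_K(t_y)\to G(\vartheta_r(x))$ and $\kappa_y/K\to\ell_{r,x}(\vartheta_r(x))$, contradicting \eqref{eq:suff}. It remains to show that $h_y(J_y(n))\ge n$ for every $y<K$.

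Let $y<n$. As $0<t_y\le\alpha n/s$, we have $y<\kappa_y\le n$. Also $c_y(\kappa_y)=t_y$. This is immediate for $y>K/2$, while for $y\le K/2$,
\[
c_y(\kappa_y)=\frac\alpha s\left\{y+\frac{(s-y)(n-y)}{s+n-y}\right\}=\frac{\alpha n}{s+n-y}.
\]
By \eqref{eq:h} and the definition of $\kappa_y$, it follows that $h_y(\kappa_y)\ge n$. Put $j=\lceil\kappa_y\rceil\le n$. The integer $KG_K(t_y)$ is at least $j$, so $P^*_{(j)}\le t_y\le c_y(j)$. Hence $J_y(n)\ge\kappa_y$, and $h_y(J_y(n))\ge n$.

Let $y\ge n$. Since $\kappa_n=n$, we have $P^*_{(n)}\le t_n$. By \eqref{eq:c} and the properties of a cap, $t_n=c_n(n)\le c_y(n)$. So $J_y(n)=n$, and again $h_y(J_y(n))\ge n$.
\end{proof}

The second lemma is the geometric step described in the introduction.

\begin{lemma}\label{lem:geom}
Suppose that $\sup_tG(t)/t>1/\alpha$. If $0<r<\rho$, $x\in[0,r]$ and $\theta_r(x)<1$, then $\bar G(\theta_r(x))>\ell_{r,x}(\theta_r(x))$.
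\end{lemma}

\begin{proof}
Put $t=\theta_r(x)$, and let $u\mapsto z+mu$ be a supporting line of $\bar G$ at $t$. Then $z\ge0$ and $m\ge0$, and the line lies above $G$.

If $z>r$, then $\bar G(t)>r=\ell_{r,r}(t)$. If $0<z\le r$, then \eqref{eq:char} gives $m\ge m_\rho(z)>m_r(z)$. If $z=0$, then $m\ge\sup_uG(u)/u>1/\alpha=m_r(0)$. In each case, $\bar G(t)>\ell_{r,z\wedge r}(t)$. Now apply \eqref{eq:tangent}.
\end{proof}

We now prove the theorem. By Theorems~\ref{th:fdr} and~\ref{th:upper}(i), it suffices to verify the hypotheses of Lemma~\ref{lem:suff} for each $r\in(0,\rho)$.

\emph{Case (b).} For $x\le r<1/2$, we have $\vartheta_r(x)=\theta_r(x)\le\alpha r/(1-r)<\alpha\rho/(1-\rho)<1$. So $G=\bar G$ in a neighborhood of this point, and $G$ is continuous there. Lemma~\ref{lem:geom} gives \eqref{eq:suff}.

In cases (a) and (c), $G=\bar G$ is continuous on $(0,1)$. For $x\le1/2$ we have $\theta_r(x)\le\alpha$, so Lemma~\ref{lem:geom} again gives \eqref{eq:suff}. It remains to treat $1/2<x\le r$. Put $t=\tau_0(x)\in[\alpha,1)$.

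\emph{Case (a).} The function $G(u)-u/2$ is increasing. Thus $(1/2,1/2)$ is a majorant, and $r<\rho\le1/\{2(1-\alpha)\}$. This gives $m_r(1/2)\le1/2$. We already know that $G(\alpha)>\ell_{r,1/2}(\alpha)$, and so $G(t)>\ell_{r,1/2}(t)$. Since $1-\alpha\ge1/2$ and $x\le r$,
\[
\frac\alpha t=1-\frac{(1-\alpha)(2x-1)}{x}\le1-\frac{2x-1}{2r}=\frac{1/2+r-x}{r}.
\]
By \eqref{eq:diff} with $z=1/2$, this implies $\ell_{r,1/2}(t)\ge\ell_{r,x}(t)$, which proves \eqref{eq:suff}.

\emph{Case (c).} Put $r_0=x_0/(1-\alpha)$. Then $G=\ell_{r_0,x_0}$ and $r<\rho\le r_0$. By \eqref{eq:diff} and the definition of $\tau_0$,
\[
G(t)-\ell_{r_0,x}(t)=(x_0-x)\left\{1-\frac{\tau_0(x)\{\alpha x_0+(1-\alpha)(1-x)\}}{\alpha x_0}\right\}
=\frac{(1-\alpha)(1-x)\,t\,(x_0-x)^2}{\alpha xx_0}\ge0.
\]
As $\ell_{r_0,x}(t)>\ell_{r,x}(t)$, we obtain \eqref{eq:suff}. \qed

\subsection{Proof of Proposition~\ref{prop:compare}}\label{sec:proof-compare}

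If $t_K\to t\ge0$, then $\limsup_K G_K(t_K)\le G(t)\le x+mt$. The number $R$ of ep-BH discoveries satisfies $R/K\le G_K(\alpha R/K)$. Hence every limit point $r$ of $R/K$ satisfies $r\le x+\alpha mr$. By \eqref{eq:min}, $\rho=x/\{1-\alpha m/(1-x)\}>x/(1-\alpha m)$. This proves (i).

For (ii), we recall the following from \citet[Section 2]{Goeman26}, where $y=K-s\ge2$. A BH-like method has integer horizons $r_{j,s}\ge j$, with $r_{j,s}=j$ for $j\le y+1$. If $j\ge y+2$ and $r_{j-1,s}=j-1$, then the upper constraint on the horizons gives $r_{j,s}\le y(j-1)/(y-1)$. When $r_{j,s}=j$, the corresponding critical value is $\alpha j/s$. Finally, if the method makes $R\ge1$ discoveries, then for every $s$ there is a $j\le R$ such that $r_{j,s}\ge R$ and the $j$-th smallest input is at most its critical value.

Since $y(j-1)/(y-1)<j+1$ for $j\le2y-2$, induction gives $r_{j,s}=j$ for all $j\le2y-2$. For $K\ge5$ and $R\ge1$, choose $y=\lceil R/2\rceil+1$. The index $j$ must then equal $R$, and so
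\[
P^*_{(R)}\le\frac{\alpha R}{K-\lceil R/2\rceil-1}.
\]
Passing to the limit gives $r\le x+\alpha mr/(1-r/2)$. BH-like methods are valid \citep[Sections 3--4]{Goeman26}, and they are monotone by construction. So $r\le\rho$ by Theorem~\ref{th:upper}. If $r=\rho$ and $x>\rho/2$, we would get $\rho<x+\alpha m\rho/(1-x)$, contradicting \eqref{eq:min}. \qed

\subsection{Proofs of Proposition~\ref{prop:tuned} and Theorem~\ref{th:impossible}}\label{sec:proof-limits}

\begin{proof}[Proof of Proposition~\ref{prop:tuned}]
For $0<r\le1/2$, Lemmas~\ref{lem:suff} and~\ref{lem:geom} apply with any cap. Let $r>1/2$, and for $\eta\in(0,1-\alpha)$ set
\[
\tau(x)=\min\{\theta_r(x\wedge r),\,1-\eta\}.
\]
This is a cap, because for $1/2\le x\le r$ the inequality $\theta_r(x)\le\alpha x/(1-x)$ is equivalent to $(r-x)(1-2x)\le0$. For $x\le r$ with $\theta_r(x)\le1-\eta$, Lemma~\ref{lem:geom} gives \eqref{eq:suff}.

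Otherwise $2x>1+r-\alpha r/(1-\eta)$. Put $d=1-(1-\alpha)r>0$. For small $\eta$, depending only on $r$ and $\alpha$, it follows that $x-(1-\alpha)r>d/4$. Hence
\[
1-\ell_{r,x}(1)=\frac{(1-x)\{x-(1-\alpha)r\}}{\alpha r}\ge\frac{(1-r)d}{4}>\eta
\]
after decreasing $\eta$ if necessary. By concavity, $G(1-\eta)\ge1-\eta>\ell_{r,x}(1)\ge\ell_{r,x}(1-\eta)$. So \eqref{eq:suff} holds in this case too, and Lemma~\ref{lem:suff} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:impossible}]
\emph{A family of concave distributions.} Let $r\in(0,1)$ satisfy $(1-\alpha)r\le1-\pi$. Let $Z\subset(0,(1-\alpha)r]$ be a finite set containing $(1-\alpha)r$, and put $G=\min_{z\in Z}\ell_{r,z}$. For $z\in Z$ we have $m_r(z)\ge1-z\ge\pi$, and the first inequality is an equality at $z=(1-\alpha)r$. So $G$ is a concave distribution function in $\cG(\pi)$ with $G(0)>0$.

We claim that $\rho(G)\ge r$. Let $(z,m)$ be a majorant with $z<r$. If $z\ge(1-\alpha)r$, then $m\ge1-z\ge m_r(z)$. If $z<(1-\alpha)r$, then $\theta_r(z)<1$, and \eqref{eq:tangent} gives $G\ge\ell_{r,z}$ at $\theta_r(z)$. So $m\ge m_r(z)$ in both cases, and \eqref{eq:char} proves the claim. By Proposition~\ref{prop:tuned}, every value below $r$ is achieved at $G$ by a valid procedure.

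\emph{The first distribution.} Choose $x\in(0,\min(1-\pi,1-\alpha))$, with $x>1/2$ in part (i). Let $r_2=x/(1-\alpha)$, so that $\ell_{r_2,x}(t)=x+(1-x)t$. Choose $r_1\in(r_2,1)$ with $(1-\alpha)r_1\le1-\pi$, and $\varepsilon>0$ with $\varepsilon<\min\{x,(1-\alpha)r_1-x\}$. Put
\[
G_1=\min\{\ell_{r_1,x},\ \ell_{r_1,x+\varepsilon},\ \ell_{r_1,(1-\alpha)r_1}\},\qquad b_1=\frac{\alpha r_1}{1+r_1-2x-\varepsilon}.
\]
For $G_1$, and for the $G_2$ defined below, write
\[
u_i(t)=\frac{\{G_i(t)-x\}_+}{m_{r_i}(x)\,t},\qquad t\in(0,1].
\]
Since $G_1$ is concave with $G_1(0)=x$ and $G_1(1)=1$, we have $G_1\ge\ell_{r_2,x}$, and $u_1$ is positive and decreasing. Also $u_1\le1$, and by \eqref{eq:diff}, $u_1(t)<1$ for $t>b_1$.

We next construct $G_2\le\ell_{r_2,x}$ in the required class, and $b_2\in(b_1,1)$, with two properties. First, $u_2$ is increasing and $u_2(t)<1$ for $t<b_2$. Second, every value below $r_2$ is achieved at $G_2$ by a valid procedure.

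\emph{The second distribution in part (i).} Put
\[
G_2=\min\{\ell_{r_2,x-\varepsilon},\ \ell_{r_2,x}\},\qquad b_2=\frac{\alpha r_2}{1+r_2-2x+\varepsilon}<1.
\]
This $G_2$ belongs to the family above, which gives the second property. By \eqref{eq:diff},
\[
u_2(t)=\left\{1-\frac{\varepsilon(1/t-1/b_2)_+}{1-x}\right\}_+,
\]
which gives the first. As $\varepsilon\downarrow0$, $b_i\to\theta_{r_i}(x)$. Because $x>1/2$, the function $r\mapsto\theta_r(x)$ is strictly decreasing. Hence $b_1<b_2$ for small $\varepsilon$.

\emph{The second distribution in part (ii).} Let $t_0=\alpha r_2/(1-x)$, and note that $\theta_{r_2}(x)<t_0<1$. Taking $r_1$ close to $r_2$ and $\varepsilon$ small, we have $b_1<t_0$. Choose $b_2\in(b_1,t_0)$, and put
\[
G_2(t)=\begin{cases}x+\pi t,&t<b_2,\\ x+(1-x)t,&t\ge b_2.\end{cases}
\]
As $\pi<1-x$, we have $G_2\in\cG(\pi)$, and the first property holds.

For the second property, let $S\ge1$ be the maximum of $1$ and the number of nonzero p-values, and run the BH procedure with critical values $\alpha j/S$. Null p-values are almost surely nonzero, so $S\ge K_0$. The threshold $T=\alpha R/S$ is a decreasing function of the p-values. If $K_0\ge1$, the false discovery proportion is at most $(\alpha/K_0)\sum_{k\in\cN}\id(P_k\le T,\,T>0)/T$. So the procedure is valid by Lemma~\ref{lem:super}. Under $G_2$ we have $S/K\to1-x$, and $G_2(t)>(1-x)t/\alpha$ for $t\in(b_2,t_0)$. For each such $t$, all p-values up to $t$ are therefore rejected with probability tending to $1$. Since $G_2(t)\to r_2$ as $t\uparrow t_0$, every value below $r_2$ is achieved.

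\emph{The contradiction.} In both parts, fix $b\in(b_1,b_2)$. As $u_1\le1$ is decreasing and $u_2\le1$ is increasing,
\[
M:=\sup_{t\in(0,1]}\{u_1(t)+u_2(t)\}\le1+\max\{u_1(b),u_2(b)\}<2.
\]
Set $q_i=(1-x)/\{M\,m_{r_i}(x)\}$. In the notation of Lemma~\ref{lem:mix}, we have $G_1\ge G_2$ and $q_1L_1(t)+q_2L_2(t)=t\{u_1(t)+u_2(t)\}/M\le t$ for $t>0$, while $L_1(0)=L_2(0)=0$. The ratio $L_2/L_1$ is a constant multiple of $u_2/u_1$, and so it is increasing. Hence the lemma applies.

A uniformly most powerful procedure would achieve every value below $r_i$ at $G_i$, for both $i=1,2$. Since $\psi_x(r_i)=\alpha\,m_{r_i}(x)/(1-x)$, Lemma~\ref{lem:mix} would then give
\[
\alpha\ge q_1\psi_x(r_1)+q_2\psi_x(r_2)=2\alpha/M>\alpha,
\]
which is impossible.
\end{proof}

\end{document}
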